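# Replica Symmetry Breaking after a Quench in the SK Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the overlap between two equilibrium configurations of the Sherrington-Kirkpatrick (SK) spin glass after each has been quenched for a finite time by a single spin flip descent. We prove that at every starting temperature the quenched overlap is a deterministic, odd, Lipschitz function of the equilibrium overlap, up to an error of order $N^{-1/2}$. Below $T_C$ every limit of this function is strictly increasing on the support of the Parisi distribution, however long the quench. The quenched overlap distribution is therefore trivial exactly when $T\ge T_C$. Below $T_C$ it has full replica symmetry breaking, with the equilibrium weights in each sample. The results cover configurations with an arbitrarily small fraction of unstable spins, but not the last stage of the descent to an exact minimum.

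## 1. Introduction.

A standard way of describing a glassy system is to relax its equilibrium configurations towards local energy minima, the inherent structures of Stillinger and Weber [1]. In super-cooled liquids the overlap is easier to define after such a quench than before it [2]. One then needs to know whether the quench can create replica symmetry breaking (RSB), or erase it.

Coluzzi, Marinari, Parisi and Rieger [3] examined this question numerically in the SK model, for $N\le1024$. Their main finding was that the quenched overlap distribution $P_{quen}(q)$ is trivial for $T>T_C$ and has the full RSB shape for $T<T_C$. They noticed that the quench preserves the number of peaks in each sample, and that the overlap with the starting configuration is self-averaging. Above $T_C$ they reported subexponential tails, the "weak" RSB seen earlier by Parisi for random starts [4].

Quenches from random starts have since been simulated further [5, 6]. Mean field equations for sequential updates were derived in [7] through a block approximation. Dembo and Subag [8] treated Langevin dynamics from Gibbs initial conditions for spherical models in the replica symmetric and one-step RSB phases. The equilibrium overlaps of the SK model itself were determined only recently [9, 10]. We know of no theorem on quenched overlaps in its glassy phase.

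Here we prove such a theorem, in a form stronger than a statement about distributions: *the quench acts on the overlap of each pair of replicas by a change of variable.* Theorem 1 shows that the quenched overlap is a deterministic function of the equilibrium one. Theorem 2 deduces that $P_{quen}$ is trivial for $T\ge T_C$, with exponential tails. Theorem 3 shows that for $T<T_C$ the change of variable is invertible at every finite time. This transfers the whole Parisi structure to the quenched configurations and explains why the peaks are preserved.

Our setting differs from that of [3] in three ways. The couplings are Gaussian. The flip rate is smooth, so that flips gaining very little energy are slowed down. The descent is stopped after a finite time, which may be arbitrarily large and, in Theorem 1, may grow like $\log N$. We do not prove the same statements for exact minima.

Some of the tools are known. The log-concavity of the disorder given a Gibbs sample has been used in equilibrium, for instance in [11, 12]. Lemma 1 is a discrete version of the Bakry-Émery gradient estimate [13], and Lemma 2 ends with the Bobkov-Götze argument [14]. Lipschitz dependence on the couplings has been used to obtain concentration for Langevin dynamics, for instance in [15]. Theorem 1 is a dynamical analogue of Panchenko's synchronization of overlaps [16], with a different proof.

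## 2. Model, Observables and Tools.

The Hamiltonian is
$$H_J(\sigma)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad \sigma\in\{-1,1\}^N,$$
with independent centered Gaussian couplings of variance $1/N$. We view $J$ as a symmetric matrix with zero diagonal. The partition function at $\beta=1/T\ge0$ is $Z_J$, and $T_C=1$. Let $\sigma^{(i)}$ be $\sigma$ with spin $i$ flipped. This flip changes the energy by $2\lambda_i$, where $\lambda_i(\sigma)=\sigma_i(J\sigma)_i$. The spin is *unstable* if $\lambda_i<0$.

The quench is the continuous time Markov chain $X(t)$ in which spin $i$ flips at rate $c(\lambda_i)$. We assume that $c$ is $C^2$ and that, for some $\kappa\ge1$,
$$0\le c\le1,\qquad |c''|\le\kappa^2,\qquad \lim_{x\to+\infty}c(x)=0 .$$
Since $0\le c(x)+c'(x)y+\kappa^2y^2/2$ for all $y$, we have
$$c'(x)^2\le2\kappa^2c(x).\tag{1}$$

We call the chain a *descent* if $c$ vanishes exactly on $[0,\infty)$. Every flip then lowers the energy, and the absorbing states are exactly the local minima. The main example is $c_\eta(x)=c_1(x/\eta)$, where $c_1$ is a fixed descent rate equal to $1$ on $(-\infty,-1]$. It agrees with the random sequential rule of [3] except on spins with $-\eta<\lambda_i<0$, and has $\kappa=O(1/\eta)$. Heat-bath dynamics at any positive finite temperature also satisfies our assumptions.

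Let $\sigma^1,\sigma^2,\dots$ be independent Gibbs samples for the same $J$, and let $X^a(t)$ be quenches started from them with independent noises. The overlaps are
$$R_{ab}=\frac{\sigma^a\cdot\sigma^b}{N},\qquad Q_{ab}(s,t)=\frac{X^a(s)\cdot X^b(t)}{N}.$$
We write $P_J$ and $P_{J,quen}$ for the laws of $R_{12}$ and $Q_{12}(t,t)$ given $J$, and $P_{quen}$ for the disorder average of $P_{J,quen}$. The symbols $\mathbb P$ and $\mathbb E$ refer to all the randomness.

We use the following equilibrium results.

**(E1)** For $\beta\le1$, $N^{-1}(\mathbb E\log Z_J-\log\mathbb EZ_J)\to0$ ([17], and continuity at $\beta=1$). For $\beta<1$, $\mathbb ER_{12}^2\le C_\beta/N$ [18, Ch. 11].

**(E2)** For $\beta>1$, the Parisi measure $\mu$ has support $[0,q_\beta]$ with $0<q_\beta<1$. It has a density on $[0,q_\beta)$ and an atom of mass $p_\beta\in(0,1)$ at $q_\beta$ [9, Thm. 1.1].

**(E3)** The array $(R_{ab})_{a<b}$ converges in law to $(\epsilon_a\epsilon_bS_{ab})$, where the $\epsilon_a$ are independent fair signs, independent of $S$. The array $S$ is exchangeable, $S_{12}$ has law $\mu$, and $S_{12}\ge\min(S_{13},S_{23})$. The Ghirlanda-Guerra identities hold: given the overlaps among the first $k$ replicas, $S_{1,k+1}$ has law $\frac1k\mu+\frac1k\sum_{b=2}^k\delta_{S_{1b}}$ [10, Thms. 1.1, 1.2 and Cor. 1.4].

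All times lie in $[0,\bar t]$, with $\bar t\ge1$. The letter $K$ denotes a bound of the form
$$K=A\,e^{A\kappa^2\bar t},$$
where $A$ depends only on $\beta$ and may change between occurrences. We write $|v|$ for the Euclidean norm, $|J|^2=\sum_{i<j}J_{ij}^2$, and $\|J\|$ for the operator norm. Let
$$\Omega=\Big\{J:\ \|J\|\le3,\ \ \sum_{i,j}J_{ij}^4\le16\Big\}.$$
This set is convex and invariant under permutations of the sites and gauge transformations. The two norms defining it have means at most $2$ and $3^{1/4}$, and both are at most $\sqrt2|J|$. Gaussian concentration therefore gives $\mathbb P(\Omega^c)\le2e^{-a_0N}$ for an absolute constant $a_0>0$.

For a function $f$ of the spins, put
$$D_if(\sigma)=\tfrac12\sigma_i\big(f(\sigma)-f(\sigma^{(i)})\big),\qquad [f]=\max_\sigma\Big(\sum_i(D_if(\sigma))^2\Big)^{1/2}.$$
The gradient of the multilinear extension of $f$ to $[-1,1]^N$ is an average of discrete gradients. Hence $|f(\sigma)-f(\tau)|\le[f]\,|\sigma-\tau|$. The generator of the quench is $\mathcal L=\sum_jb_jD_j$, with $b_j=-2\sigma_jc(\lambda_j)$.

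**Lemma 1.** *If $J\in\Omega$, then $[e^{t\mathcal L}f]\le e^{53\kappa^2t}[f]$.*

*Proof.* Let $w_i=D_ie^{t\mathcal L}f$, $\Gamma=\sum_iw_i^2$ and $G(t)=\max_\sigma\Gamma$. Abbreviate $c_j=c(\lambda_j)$ and $c_j'=c'(\lambda_j)$. The product rule $D_i(gh)=g\,D_ih+(D_ig)\,h(\sigma^{(i)})$ gives
$$\partial_tw_i=\mathcal Lw_i+\sum_j(D_ib_j)\,w_j(\sigma^{(i)}).$$
The term $j=i$ is a nonpositive multiple of $w_i$. For $j\ne i$,
$$D_ib_j=\sigma_i\sigma_j\big[c(\lambda_j-2\sigma_i\sigma_jJ_{ij})-c_j\big]=-2J_{ij}c_j'+r_{ij},\qquad |r_{ij}|\le2\kappa^2J_{ij}^2 .$$
We also have $\mathcal L(w_i^2)=2w_i\mathcal Lw_i+4\sum_jc_j(D_jw_i)^2$ and $w_j(\sigma^{(i)})=w_j-2\sigma_iD_jw_i$. Therefore
$$\begin{aligned}(\partial_t-\mathcal L)\Gamma\le{}&-4\sum_{i,j}c_j(D_jw_i)^2-4\sum_{i,j}w_iJ_{ij}c_j'w_j\\&+8\sum_{i,j}\sigma_iw_iJ_{ij}c_j'D_jw_i+2\sum_{i\ne j}w_ir_{ij}w_j(\sigma^{(i)}).\end{aligned}$$
By (1), the second term is at most $12\sqrt2\,\kappa\Gamma$. Again by (1), each summand of the third term is at most $4c_j(D_jw_i)^2+8\kappa^2w_i^2J_{ij}^2$. Since $\sum_jJ_{ij}^2\le9$, the first and third terms add up to at most $72\kappa^2\Gamma$. Cauchy-Schwarz, first in $j$ and then in $i$, bounds the last term by $2G(\sum r_{ij}^2)^{1/2}\le16\kappa^2G$.

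At a maximizer of $\Gamma$ we have $\mathcal L\Gamma\le0$. So $G'\le105\kappa^2G$ for almost every $t$. ∎

**Lemma 2.** *Let $J\in\Omega$ and $[f]\le1$, and let $X$ start from $\sigma$.*

*(a) If $Y$ starts from $\sigma$ and flips single spins at bounded predictable rates $r(s)=(r_j(s))_j$, then*
$$|Ef(Y(t))-Ef(X(t))|\le K\int_0^tE\,\big|r(s)-c(\lambda(Y(s)))\big|\,ds .$$

*(b) For all real $\theta$, $\ E\exp\big(\theta(f(X(t))-Ef(X(t)))\big)\le e^{K\theta^2}$.*

*Proof.* (a) Let $u_s=e^{(t-s)\mathcal L}f$. The drift of $u_s(Y(s))$ is $-2\sum_j(r_j-c_j)Y_jD_ju_s$. Apply Cauchy-Schwarz and Lemma 1.

(b) Tilt the law of the path by $e^{\theta f(X(t))}$, and write $E'$ for the tilted expectation. The tilted chain has bounded rates $a_j=c_j\,\varphi_s(X^{(j)})/\varphi_s(X)$, where $\varphi_s=e^{(t-s)\mathcal L}e^{\theta f}$. Its relative entropy is
$$\mathcal S=E'\int_0^t\sum_j\Big(a_j\log\frac{a_j}{c_j}-a_j+c_j\Big)ds\ \ge\ E'\int_0^t\sum_j\big(\sqrt{a_j}-\sqrt{c_j}\big)^2ds .$$
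Put $r_j=\min(a_j,2)$. Using $c_j\le1$ and treating the cases $a_j\le2$ and $a_j>2$ separately, one finds
$$(r_j-c_j)^2+(a_j-r_j)\le24\big(\sqrt{a_j}-\sqrt{c_j}\big)^2 .$$

Start $Y$ from $\sigma$. Whenever $X_j$ flips, flip $Y_j$ with probability $r_j/a_j$. Then $Y$ has rates $r_j$, and it differs from $X$ at no more sites than the number of skipped flips. Hence $E'|X(s)-Y(s)|^2\le96\,\mathcal S$. Separating the sites where $X$ and $Y$ agree from the others gives
$$|c(\lambda(X))-c(\lambda(Y))|\le\big(\tfrac12+3\sqrt2\,\kappa\big)|X-Y| .$$
Part (a) and the bound $|f(X)-f(Y)|\le|X-Y|$ now give $|E'f(X(t))-Ef(X(t))|\le K\sqrt{\mathcal S}$. The logarithm of the expectation in (b) equals
$$\theta\big(E'f(X(t))-Ef(X(t))\big)-\mathcal S\le|\theta|K\sqrt{\mathcal S}-\mathcal S\le K^2\theta^2/4 .\qquad∎$$

Let $m_J(\sigma,t)\in[-1,1]^N$ be the mean of $X(t)$ given $J$ and $X(0)=\sigma$. Each coordinate is $2$-Lipschitz in $t$. We write $m^a(t)=m_J(\sigma^a,t)$. Applying the two lemmas to $f(\sigma)=v\cdot\sigma$ gives, for $J,J'\in\Omega$,
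$$[v\cdot m_J(\cdot,t)]\le K|v|,\qquad |m_J(\sigma,t)-m_{J'}(\sigma,t)|\le K\sqrt N\,|J-J'|,\tag{2}$$
$$E\,e^{v\cdot(X(t)-m_J(\sigma,t))}\le e^{K|v|^2}.\tag{3}$$

The last tool deals with the dependence of the starting configurations on $J$.

**Lemma 3.** *Condition on $J\in\Omega$ and on the values of $\sigma^1,\dots,\sigma^k$. Every function $F$ that is $\ell$-Lipschitz on $\Omega$ for the norm $|J|$ satisfies*
$$\operatorname{Var}F\le N^{-1}E|\nabla F|^2,\qquad Ee^{\theta(F-EF)}\le e^{\theta^2\ell^2/2N}.$$

*Proof.* On the convex set $\Omega$, the conditional density of $J$ is proportional to
$$\exp\Big(-\frac N2|J|^2-\beta\sum_{a\le k}H_J(\sigma^a)-k\log Z_J\Big).$$
Here $H_J$ is linear in $J$ and $\log Z_J$ is convex. The density is thus $N$-strongly log-concave, and the claims are the Poincaré and concentration inequalities for such densities [13]. ∎

## 3. Results.

### 3.1 The quenched overlap as a function of the equilibrium one.

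**Theorem 1.** *At every temperature there is a deterministic function $\Phi_N(r;s,t)$ on $[-1,1]\times[0,\bar t]^2$ such that, for all $x>0$,*
$$\mathbb P\big(|Q_{12}(s,t)-\Phi_N(R_{12};s,t)|>x\big)\le Ke^{-Nx^2/K}.\tag{4}$$
*It is odd and $K$-Lipschitz in $r$. It is symmetric in $s,t$ and $2$-Lipschitz in each of them, and $\Phi_N(r;0,0)=r$.*

In particular, the expected Wasserstein distance between $P_{J,quen}$ and the image of $P_J$ under $\Phi_N(\cdot;t,t)$ is at most $K/\sqrt N$. The same function serves for all samples, although $P_J$ is not self-averaging below $T_C$.

*Proof.* Let $F(J,\sigma,\tau)=m_J(\sigma,s)\cdot m_J(\tau,t)/N$. Fix $\sigma$, and let $E_\tau$ denote expectation given $J\in\Omega$, $\sigma^1=\sigma$ and $\sigma^2=\tau$. Permutations and gauge transformations act transitively on pairs with a given overlap. So $E_\tau F$ depends only on $r=\sigma\cdot\tau/N$. Call it $\Phi_N(r;s,t)$, and interpolate linearly between the attainable values of $r$. Replacing $\tau$ by $-\tau$ shows that $\Phi_N$ is odd. The properties in $s$ and $t$ are immediate.

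*Concentration.* Write
$$X^1\cdot X^2-m^1\cdot m^2=(X^1-m^1)\cdot X^2+m^1\cdot(X^2-m^2).$$
The two quenches are independent given $J,\sigma^1,\sigma^2$. By (3), $Q_{12}-F$ is sub-Gaussian with variance proxy $K/N$ on $\Omega$. By (2), $F$ is $K$-Lipschitz in $J$, so Lemma 3 gives the same bound for $F-\Phi_N(R_{12})$. Only $x\le2$ matters in (4), so $\mathbb P(\Omega^c)$ can be absorbed in its right side. This proves (4), and also (4) with $F$ in place of $Q_{12}$.

*The Lipschitz bound.* Flipping $\tau_i$ multiplies the conditional density of $J$ by
$$W_i=e^{-2\beta\lambda_i(\tau)}\big/E_\tau e^{-2\beta\lambda_i(\tau)} .$$
Since $\lambda_i$ is $\sqrt N$-Lipschitz in $J$, Lemma 3 and Jensen's inequality give $E_\tau W_i^2\le e^{8\beta^2}$. Writing $F(\tau)$ for $F(J,\sigma,\tau)$, we have
$$E_{\tau^{(i)}}F(\tau^{(i)})-E_\tau F(\tau)=E_\tau\big[W_i\,(F(\tau^{(i)})-F(\tau))\big]+\operatorname{Cov}_\tau(W_i,F(\tau)).\tag{5}$$
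By Cauchy-Schwarz and the first bound in (2), the squares of the first terms on the right sum over $i$ to at most $K/N$.

For the second terms, take a unit vector $v$ and put $W=\sum_iv_iW_i$. Then $\partial W/\partial J_{ij}=-2\beta\tau_i\tau_j(v_iW_i+v_jW_j)$, so Lemma 3 gives
$$\operatorname{Var}_\tau W\le8\beta^2\sum_iv_i^2E_\tau W_i^2\le8\beta^2e^{8\beta^2}.$$
Since $\operatorname{Var}_\tau F\le K/N$, taking the supremum over $v$ yields $\sum_i\operatorname{Cov}_\tau(W_i,F)^2\le K/N$.

If $r>0$, more than $N/2$ sites have $\tau_i=\sigma_i$. For each of them the left side of (5) is $\Phi_N(r-2/N)-\Phi_N(r)$. Hence $|\Phi_N(r-2/N)-\Phi_N(r)|\le K/N$. Oddness gives the remaining increments. ∎

### 3.2 $P_{quen}(q)$ in the paramagnetic phase.

**Theorem 2.** *Let $T\ge T_C$, and fix $c$ and $\bar t$. For each $q>0$ there is $a>0$ such that, for large $N$ and all $t\le\bar t$,*
$$\mathbb P(|Q_{12}(t,t)|>q)\le e^{-aN}.$$
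*For $T>T_C$ one also has $\mathbb E\,Q_{12}(t,t)^2\le K/N$, where $c$ and $\bar t$ may depend on $N$.*

*Proof.* Theorem 1 gives $|\Phi_N(r)|\le K|r|$. The second claim follows from this, (4) and (E1). For the first, it suffices to show that $\mathbb P(|R_{12}|>\varepsilon)$ is exponentially small for each $\varepsilon>0$.

Two uniform configurations have overlap $r$ with probability at most $e^{-N(r^2/2+r^4/12)}$. The covariance of their energies is at most $Nr^2/2$. For $\beta\le1$ this gives
$$\mathbb E\sum_{|\sigma\cdot\tau|>\varepsilon N}e^{-\beta H_J(\sigma)-\beta H_J(\tau)}\le(N+1)\,e^{-N\varepsilon^4/12}\,(\mathbb EZ_J)^2 .$$
By (E1) and Gaussian concentration of $\log Z_J$, we have $Z_J\ge e^{-N\varepsilon^4/48}\,\mathbb EZ_J$ except with exponentially small probability. Dividing by $Z_J^2$ completes the proof. ∎

Thus no finite duration of the quench produces weak RSB, even at $T_C$.

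### 3.3 $P_{quen}(q)$ in the glassy phase.

Fix $T<T_C$, $c$ and $\bar t$. By Arzelà-Ascoli, every sequence of sizes has a subsequence along which $\Phi_N$ converges uniformly. Let $\Phi$ be such a limit. All limits in this subsection are taken along that subsequence.

Theorem 1 alone would allow the quench to merge different overlaps, or to send all of them to zero. This does not happen.

**Theorem 3.** *For every $t\le\bar t$, the function $\phi(r)=\Phi(r;t,t)$ is strictly increasing on $[-q_\beta,q_\beta]$.*

**Corollary.** *For $T<T_C$ and every finite $t$:*

1. *$P_{quen}$ converges to the law of $\epsilon_1\phi(S_{12})$. Its support is the whole interval $[-\phi(q_\beta),\phi(q_\beta)]$, and $\phi(q_\beta)>0$. Its only atoms are the two endpoints, each with the equilibrium mass $p_\beta/2$.*
2. *The array $(|Q_{ab}(t,t)|)$ converges in law to $(\phi(S_{ab}))$. The limit is ultrametric and satisfies the Ghirlanda-Guerra identities.*
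3. *For $0<r<q_\beta$, $\ P_{J,quen}(|q|>\phi(r))-P_J(|q|>r)\to0$ in probability.*

*Proof.* Items 1 and 2 follow from Theorems 1 and 3 with (E2) and (E3). In item 3, the expected absolute difference is at most the probability that exactly one of $|Q_{12}|>\phi(r)$ and $|R_{12}|>r$ holds. This tends to zero, because $\phi$ is strictly increasing and $\mu$ has no atom at $r$. ∎

The idea behind Theorem 3 is that two clusters of replicas push a positive fraction of the spins in opposite directions with very large fields, and these spins stay frozen.

Let $t\le\bar t$ and $t'=\min(t+\frac14,\bar t)$. Let $\nu_0$ and $\nu$ be probability measures on $[0,t]$ and $[0,t']$ respectively. For four replicas define
$$w=\int(m^1(s)-m^2(s))\,\nu_0(ds),\qquad y=\int(m^3(s)-m^4(s))\,\nu(ds),$$
$$U=\frac1N\min_{s\le t}\,\min\{w\cdot m^3(s),\,-w\cdot m^4(s)\},\qquad V=\frac1N\sum_iy_i\,g_i .$$
Here $g_i=g((Jw)_i)$, where $g$ is $0$ below a level $L$, is $1$ above $L+1$, and is linear in between.

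**Lemma 4.** *For every $d>0$ there are $L$ and $\gamma>0$, independent of $\nu_0$ and $\nu$, such that $\mathbb P(U\ge3d/4,\ V\le\gamma/4)\to0$.*

*Proof.* Constants $C$ depend only on $\beta,c,\bar t,d$.

*Step 1: removing a site.* Let $\xi$ be the last row of $J$, and let $\tilde J$ be $J$ with its last row and column set to zero. Let $\tilde m^a(s)$ be $m_{\tilde J}(\sigma^a,s)$ with its last coordinate set to zero. Define $\tilde w,\tilde U,\tilde V$ from $\tilde J$ and the $\tilde m^a$. They are measurable with respect to the information $\mathcal F$ consisting of $\tilde J$ and the first $N-1$ spins of the four replicas.

On $\Omega$ we have $|\xi|\le3$. The rates for $J$ and $\tilde J$ differ by at most $\sqrt2\kappa|\xi_j|$ at a site $j<N$, and by at most $1$ at site $N$. So Lemma 2(a) gives $|m^a(s)-\tilde m^a(s)|\le C$. For $i<N$,
$$(Jw-\tilde J\tilde w)_i=\xi_iw_N+(\tilde J(w-\tilde w))_i ,$$
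and these entries form a vector of norm at most $C$. Hence, on $\Omega$,
$$|U-\tilde U|+|V-\tilde V|\le C/\sqrt N,\qquad |(Jw)_N-\xi\cdot\tilde w|\le C_1,\tag{6}$$
where $C_1$ is a constant of the same kind.

Given $\mathcal F$, the density of $\xi\in\mathbb R^{N-1}$ is proportional to
$$\exp\Big(-\frac N2|\xi|^2+\sum_{a=1}^4\log\cosh(\beta\,\xi\cdot\sigma^a)-4\log Z_J\Big).$$
This is a Gaussian multiplied by the exponential of an $8\beta\sqrt N$-Lipschitz function. Integrating out Gaussian coordinates preserves that Lipschitz bound. So any two orthonormal coordinates of $\sqrt N\xi$ have a joint density $p$ with
$$C^{-1}e^{-|x|^2/2-8\beta|x|}\le p(x)\le Ce^{-|x|^2/2+8\beta|x|}.\tag{7}$$
Given $\mathcal F$ and $\xi$, the four spins $\sigma_N^a$ are independent, and $\sigma^a_N=-1$ with probability $(1+e^{2\beta\xi\cdot\sigma^a})^{-1}$.

*Step 2: a large field freezes the spin.* Given $J\in\Omega$ and $\sigma^3$, let $p_3$ be the probability that $X_N^3(s)=-1$ for some $s\le t$. Counting flips from $+1$ to $-1$ gives
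$$p_3\le\mathbf 1\{\sigma_N^3=-1\}+\int_0^tE\,c(\xi\cdot X^3(s))\,ds .$$
By (3) and Step 1, $\xi\cdot(X^3(s)-\tilde m^3(s))$ has second moment at most $C$.

Put $\delta=1/(8+8\bar t)$. Since $c$ vanishes at $+\infty$, there is a constant $M$ such that the integrand is at most $\delta$ whenever $\xi\cdot\tilde m^3(s)\ge M$. We also take $M$ large enough that $(1+e^{2\beta M})^{-1}\le\delta$. Since $\xi\cdot\tilde m^3(0)=\xi\cdot\sigma^3$, averaging over $\sigma_N^3$ gives, on $\Omega$,
$$\mathbb E[p_3\mid\mathcal F,\xi]\le\tfrac18+B_3,\qquad B_3=\mathbf 1\{\xi\cdot\tilde m^3(0)<M\}+\int_0^t\mathbf 1\{\xi\cdot\tilde m^3(s)<M\}\,ds .$$
Define $p_4$ and $B_4$ in the same way for replica 4, with all signs reversed.

The rates are at most $1$, so a spin flips during $[t,t']$ with probability at most $\frac14$. Thus $m_N^3(s)\ge\frac12-2p_3$ and $m_N^4(s)\le-\frac12+2p_4$ for all $s\le t'$. It follows that, on $\Omega$,
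$$\mathbb E[y_N\mid\mathcal F,\xi]\ge\tfrac12-2(B_3+B_4).\tag{8}$$

*Step 3: choosing $L$.* Suppose that $\tilde U\ge d/2$. Then $\rho=|\tilde w|/\sqrt N$ lies in $[d/2,2]$. Let $z=\xi\cdot\tilde w/\rho$, which is the coordinate of $\sqrt N\xi$ along $\tilde w$. For $s\le t$ we can write
$$\xi\cdot\tilde m^3(s)=\alpha z+\alpha'\zeta,\qquad \alpha=\frac{\tilde w\cdot\tilde m^3(s)}{\rho N}\ge\frac d4,\qquad|\alpha'|\le1,$$
where $\zeta$ is an orthogonal coordinate. The same holds for $-\xi\cdot\tilde m^4(s)$. By (6), on $\Omega$,
$$\mathbf 1\{\rho z\ge L+1+C_1\}\le g_N\le\mathbf 1\{\rho z\ge L-C_1\}.$$
Let $L$ be large. If $\rho z\ge L-C_1$ and $\xi\cdot\tilde m^3(s)<M$, then $|\zeta|\ge d(L-C_1)/8-M$. So (7) gives
$$\mathbb E[\mathbf 1_\Omega\,g_N\mid\mathcal F]\ge e^{-L^2/2\rho^2-CL}-\mathbb P(\Omega^c\mid\mathcal F),$$
$$\mathbb E[\mathbf 1_\Omega\,(B_3+B_4)\,g_N\mid\mathcal F]\le Ce^{-L^2/2\rho^2-L^2/C+CL}.$$
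Given $\mathcal F$ and $\xi$, the variable $g_N$ depends only on $\sigma^1_N,\sigma_N^2$, and $y_N$ only on $\sigma^3_N,\sigma_N^4$. They are therefore independent, and we may multiply (8) by $g_N$. For a large fixed $L$ we obtain $\gamma>0$ such that
$$\mathbb E[\mathbf 1_\Omega\,y_Ng_N\mid\mathcal F]\ge\gamma-\mathbb P(\Omega^c\mid\mathcal F)\qquad\text{on }\{\tilde U\ge d/2\}.\tag{9}$$

*Step 4: from one site to the average.* Take a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $\{U\ge3d/4,\ V\le\gamma/4\}$ and to $0$ outside $\{U\ge d/2,\ V\le\gamma/2\}$. The symmetry between sites, (6) and (9) give
$$\begin{aligned}\frac\gamma2\,\mathbb E[\mathbf 1_\Omega\chi(U,V)]&\ge\mathbb E[\mathbf 1_\Omega\chi(U,V)V]=\mathbb E[\mathbf 1_\Omega\chi(U,V)\,y_Ng_N]\\&=\mathbb E[\mathbf 1_\Omega\chi(\tilde U,\tilde V)\,y_Ng_N]+o(1)\ \ge\ \gamma\,\mathbb E[\mathbf 1_\Omega\chi(U,V)]-o(1).\end{aligned}$$
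Hence $\mathbb E\chi(U,V)\to0$. ∎

*Proof of Theorem 3.* By continuity and oddness, it suffices to compare two values $0<q_1<q_2<q_\beta$. Put
$$\Delta(s,s')=\Phi(q_2;s,s')-\Phi(q_1;s,s'),\qquad d(t)=\min_\nu\iint\Delta\,d\nu\,d\nu,$$
where the minimum is over probability measures on $[0,t]$. Then $d(0)=q_2-q_1>0$ and $\Delta(t,t)\ge d(t)$. We show that $d(t)>0$ implies $d(t')>0$. Finitely many such steps give $d(\bar t)>0$, which proves the theorem since $d$ is nonincreasing.

Let $d=d(t)>0$, and let $\nu_0$ attain this minimum. Varying $\nu_0$ towards a point mass gives
$$\int\Delta(s,s')\,\nu_0(ds')\ge d\qquad\text{for all }s\le t.\tag{10}$$
Take $L$ and $\gamma$ from Lemma 4, and let $\nu$ be any probability measure on $[0,t']$.

*Two clusters.* Fix $n$ and a small $\varepsilon>0$. Let $I_k=(q_k-\varepsilon,q_k+\varepsilon)$, so that $I_1$ and $I_2$ are disjoint subsets of $(0,q_\beta)$. Among $2n+2$ replicas, let $\mathcal C$ be the event that $R_{ab}\in I_2$ for distinct labels of equal parity and $R_{ab}\in I_1$ for labels of opposite parity. We claim that $\liminf\mathbb P(\mathcal C)>0$.

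Consider the limiting array. We have $S_{12}\in I_1$ with probability $\mu(I_1)>0$. Suppose that $k\ge2$ replicas have the required pattern, and choose $a\le k$ with the parity of $k+1$. By (E2) and (E3), with conditional probability $\mu(I_2)/k>0$ the overlap $S_{a,k+1}$ lies in $I_2$ and differs from all earlier overlaps. Ultrametricity then forces $S_{b,k+1}=\min(S_{ab},S_{a,k+1})$ for $b\ne a$, which extends the pattern. All the signs $\epsilon_a$ are positive with positive probability, and the event is open. The claim follows.

*Averaging over the clusters.* By (4) for $F$ and the Lipschitz bounds in time,
$$\sup_{s,s'\le\bar t}\big|m^a(s)\cdot m^b(s')/N-\Phi(R_{ab};s,s')\big|\to0\quad\text{in probability, for }a\ne b.\tag{11}$$
For $j=1,\dots,n$, let $y^j,U^j,V^j$ be the quantities of Lemma 4 for the replicas $(1,2,2j+1,2j+2)$. They share the same $w$, and hence the same $g_i$. The following statements hold on $\mathcal C$, outside an event of probability $o(1)$.

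By (10) and (11), $U^j\ge d-K\varepsilon-o(1)\ge3d/4$ for small $\varepsilon$. Lemma 4 then gives $V^j>\gamma/4$ for all $j$. With $\bar y=n^{-1}\sum_jy^j$, we get
$$\frac\gamma4<\frac1N\sum_i\bar y_i\,g_i\le\frac{|\bar y|}{\sqrt N}.$$
On the other hand $|y^j|^2\le4N$, and (11) evaluates $y^j\cdot y^k$ for $j\ne k$. This gives
$$\frac{|\bar y|^2}N\le2\Big(1-\frac1n\Big)\iint\Delta\,d\nu\,d\nu+\frac4n+K\varepsilon+o(1).$$
Since $\liminf\mathbb P(\mathcal C)>0$, the two bounds hold together for some outcome when $N$ is large. Let $N\to\infty$, then $\varepsilon\to0$, then $n\to\infty$. We obtain $\iint\Delta\,d\nu\,d\nu\ge\gamma^2/32$ for every $\nu$, so $d(t')>0$. ∎

### 3.4 Correlation with the starting configuration and energy.

Let $q_{qt}(t)=\sigma^1\cdot X^1(t)/N$ and $e_{quen}(t)=H_J(X^1(t))/N$. In contrast with $Q_{12}$, these are self-averaging in both phases.

**Proposition 1.** *At every temperature, each of $q_{qt}(t)$ and $e_{quen}(t)$ lies within $x$ of a deterministic number, except with probability at most $Ke^{-Nx^2/K}$, for $0<x\le1$.*

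*Proof.* Given $J\in\Omega$ and $\sigma^1$, each observable is $f(X^1(t))$ with $[f]\le3/\sqrt N$. Lemma 2(b) controls its deviation from the conditional mean. That mean is $K$-Lipschitz in $J$, by Lemma 2(a) and the bound $|H_J-H_{J'}|\le N\|J-J'\|/2$. Apply Lemma 3 with $k=1$. By gauge invariance, the resulting center does not depend on $\sigma^1$. ∎

Finally, we check that finite times suffice to come close to local stability.

**Proposition 2.** *Consider the descent $c_\eta$ with $\eta$ small and $\bar t=\eta^{-2}$. Let $u(t)$ be the expected fraction of unstable spins at time $t$. At every starting temperature,*
$$\frac1{\bar t}\int_0^{\bar t}u(t)\,dt\le\frac{3\eta}2+\frac3{\log(1/2\eta)}+O(1/N).$$

*Proof.* Each spin with $\lambda_i\le-\eta$ lowers the energy at a mean rate of at least $2\eta$. On $\Omega$ the energy can fall by at most $3N$ in total. These spins therefore contribute at most $3/(2\eta\bar t)=3\eta/2$.

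For the others, let $k=\lceil3N/\log(1/2\eta)\rceil\le N/2$. Fix a configuration and a set of $k$ sites. Given the couplings inside the set, the $k$ fields are independent Gaussians of variance at least $1/2$. They all lie in $[-\eta,\eta]$ with probability at most $(2\eta)^k\le e^{-3N}$. There are at most $4^N$ choices of the configuration and the set. So, except with probability $e^{-N}$, every configuration has fewer than $k$ spins with $|\lambda_i|\le\eta$. ∎

Thus for every $\varepsilon>0$, Theorems 1–3 apply to a descent that leaves on average at most $\varepsilon N$ unstable spins. The stopping time may depend on $N$ within $[0,\bar t]$, because $\Phi_N\to\Phi$ uniformly.

One may also take $\eta=(\log N)^{-1/5}$. Then only $o(N)$ spins remain unstable at most times $t\le\bar t$, and $K=N^{o(1)}$. Theorem 1 holds with error $N^{-1/2+o(1)}$, and $\mathbb E\,Q_{12}^2\le N^{-1+o(1)}$ for $T>T_C$.

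## Conclusions

A quench of any finite duration neither creates nor erases RSB in the SK model. The distribution $P_{quen}$ is trivial exactly for $T\ge T_C$. Below $T_C$ the quench relabels the overlaps by a strictly increasing function. It keeps the plateau, the ultrametric tree and, in each sample, the weights of the peaks. This proves and sharpens the picture of [3] for approximate inherent structures of any fixed accuracy.

We have not treated the discontinuous rate $\eta=0$, or shown that $\Phi_N$ has a single limit. Nor do we control the exact minima $X^a(\infty)$ of a descent. For these, we have only
$$|Q_{12}(\infty,\infty)-Q_{12}(t,t)|\le N^{-1/2}\sum_{a=1,2}|X^a(\infty)-X^a(t)| .$$
Together with Theorem 2, this shows that the weak RSB reported in [3, 4], if it persists for these descents, must come from rearrangements of a positive fraction of the spins after every fixed time. Whether such rearrangements occur, and whether $\phi$ stays nondegenerate as $t\to\infty$, remain open.
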